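\documentclass[11pt,a4paper]{article}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{lmodern}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\artanh}{artanh}
\DeclareMathOperator{\diag}{diag}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathbb H^2}
\newcommand{\RP}{\mathbb{RP}^2}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Rea}{\operatorname{Re}}
\newcommand{\cD}{\mathcal D}

\title{\bfseries One Counting Lemma for Pick Zeros, Hopf Zeros\\ and Fences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
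\maketitle

\begin{abstract}
Li and Wang proved sharp disk comparisons for a convex domain at a zero
of its Pick or Hopf differential, and deduced the Fence conjecture of
Dumas and Wolf together with distance bounds for higher fences. We give
a shorter proof of these theorems, including their rigidity statements.
Both disk comparisons follow from one lemma on convex solutions of a
Monge--Amp\`ere equation. The Hopf case then needs no global argument
of its own and no theory of surfaces in Minkowski space. The fence
bounds follow by covering one circular arc with shorter ones.

\vskip 5pt
{\em 2020 MR Subject Classification}: Primary 53A15; Secondary 35J96, 58E20.
\end{abstract}

\section{Introduction}
Convex domains carry holomorphic differentials in two classical ways.
This paper concerns what a zero of the differential says about the
shape of the domain.

In the projective plane, a properly convex domain $\Omega$ is the
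radial image of a unique complete hyperbolic affine sphere centered at
the origin with affine mean curvature $-1$ \cite{CY,CY86}. The sphere
equips $\Omega$ with the Blaschke metric $h$ and a holomorphic cubic
differential $C$, the Pick differential. Dumas and Wolf showed that
$n$-gons correspond to polynomial differentials of degree $n-3$, and
made a conjecture about the location of the zeros \cite{DW}.

In the hyperbolic plane, consider an orientation-preserving harmonic
diffeomorphism $f$ from a Riemann surface $X$ onto a convex domain. If
the target metric is $\sigma^2|dw|^2$, the Hopf differential and the
$\partial$-energy metric are
\[
 Q_f=\sigma(f)^2f_z\overline{f_{\bar z}}\,dz^2,\qquad
 I_f=\sigma(f)^2|f_z|^2|dz|^2 .
\]
When $I_f$ is complete, polynomial differentials of degree $n-2$ on $\C$
correspond to ideal $n$-gons \cite{WanAu,HTTW}.

Theorems~\ref{thm:fence}, \ref{thm:pick} and~\ref{thm:hopf} below are due
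to Li and Wang \cite{LW}. Our contribution is a simpler proof.

\subsection{Higher fences}
Let $P$ be an open convex projective polygon or an open ideal polygon,
with cyclically ordered vertices $v_i$, $i\in\mathbb Z/n$. Fix
$2\le s\le n-1$. The line through $v_i$ and $v_{i+s}$ bounds a closed
half-plane $H_i$ that omits $v_{i+1},\dots,v_{i+s-1}$. The $s$-th
\emph{fence} is
\[
 F_s(P)=P\cap H_1\cap\dots\cap H_n .
\]
Every point of $\partial P$ lies outside some $H_i$, so using
$\overline P$ in place of $P$ gives the same set. We normalize the
Hilbert metric as half the logarithm of the cross-ratio.

\begin{mainthm}\label{thm:fence}
Suppose that one of the following holds, with $m\ge0$.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=2em]
\item $P$ is projective, $d$ is its Hilbert metric, $C$ vanishes to
order at least $m$ at $p\in P$, and $k=m+3$.
\item $P$ is ideal, $d$ is the hyperbolic metric, $f:X\to P$ is an
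orientation-preserving harmonic diffeomorphism with $I_f$ complete,
$Q_f$ vanishes to order at least $m$ at $f^{-1}(p)$, and $k=m+2$.
\end{enumerate}
If $2\le s\le n-1$ and $2s\le k$, then $p\in F_s(P)$ and
\[
 d\bigl(p,\partial F_s(P)\bigr)\ge\log\cot\frac{s\pi}{2k}.
\]
Equality is possible only if $P$ is the regular $k$-gon of
Theorem~\ref{thm:pick} or Theorem~\ref{thm:hopf}, respectively.
\end{mainthm}

The projective case of the next statement contains the Fence conjecture
\cite[Conjecture~9.2]{DW}.

\begin{corollary}\label{cor:fence}
Let $n\ge4$ and $k\ge4$ in Theorem~\ref{thm:fence}. If $n>4$, then $p$ is
an interior point of $F_2(P)$. If $n=4$, then $F_2(P)=\{p\}$.
\end{corollary}

\subsection{Estimates for general convex domains}
Write $B_r$ for the open Euclidean disk of radius $r$ about $0$. Following
\cite{LW}, we call an affine chart \emph{normalized at $p$} if $p=0$ and
the potential $U$ of the affine sphere (Section~\ref{sec:affine}) has
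$U(0)=-1$, $DU(0)=0$ and $D^2U(0)=\Id$. In such a chart $h_p=|dx|^2$.

\begin{mainthm}\label{thm:pick}
Suppose that the Pick differential of a properly convex domain
$\Omega\subset\RP$ vanishes to order at least $m\ge0$ at $p$. Put $k=m+3$
and $r_k=\sqrt{\cos(\pi/k)}$. Then there is a chart normalized at $p$ in
which either
\[
 B_{r_k}\Subset\Omega\Subset B_{1/r_k},
\]
or $\Omega$ is a regular $k$-gon with center $0$, inradius $r_k$ and
circumradius $1/r_k$.
\end{mainthm}

\begin{mainthm}\label{thm:hopf}
Let $\Omega\subset\HH$ be open and convex, and let $f:X\to\Omega$ be an
orientation-preserving harmonic diffeomorphism with $I_f$ complete.
Suppose that $Q_f$ vanishes to order at least $m\ge0$ at $z_0$, and put
\[
 \rho_m=\log\cot\frac{\pi}{2(m+2)} .
\]
Then either $\Omega$ contains the closed hyperbolic disk of radius
$\rho_m$ about $f(z_0)$, or $m\ge1$ and $\Omega$ is a regular ideal
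$(m+2)$-gon with center $f(z_0)$ and inradius $\rho_m$.
\end{mainthm}

\subsection{Method of proof}
As in \cite{LW}, we compare the given domain with a regular polygon and
count nodal domains. In that paper the Hopf case is much harder than the
Pick case. The map is realized as the Gauss map of an entire constant
mean curvature (CMC) graph in Minkowski space. The count then requires
Legendre transforms with infinite values, a parallel surface of constant
Gauss curvature, the theorem of Bonsante, Seppi and Smillie on the
boundary values of its support function \cite{BSS}, and a convex
patching construction.

None of these is used here. Written in Klein coordinates, the harmonic
map equation says that a certain symmetric matrix is a Hessian
(Lemma~\ref{lem:potential}). So in both settings we have a convex
potential $U$ on the bounded set $\Omega$ itself, and we compare it with
a potential $V$ that vanishes on the boundary of a regular $k$-gon $P$.
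Three observations then shorten the argument.

\begin{enumerate}[leftmargin=2em]
\item Follow a minimizing sequence in each negative nodal domain of
$U-V$. Completeness and one convexity inequality force it to approach
$\partial P$. Since $\{U<0\}$ is convex, different nodal domains reach
different sides. This is Lemma~\ref{lem:count}. It gives the inner
bounds in both settings and also the outer bound in
Theorem~\ref{thm:pick}.
\item The lemma assumes only a sign pattern near the origin, and this
pattern survives a small motion of $\Omega$. A tangency between
$\partial\Omega$ and a side of $P$ can therefore be pulled apart. This
yields strictness and rigidity with no information on the boundary
values of the Hopf potential.
\item On a circle surrounding a polygon, the arc cut off by a diagonal is
covered by the arcs cut off by the sides that it skips. This turns the
disk bounds into Theorem~\ref{thm:fence}.
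\end{enumerate}

The outside results we use are classical: the Cheng--Yau theorem, the
Dirichlet problem for the Monge--Amp\`ere equation, the maximum
principle, and analyticity of solutions. Conormal duality enters only to
compute the size of the projective model.

\subsection{Related work}
The regular models, formula \eqref{eq:pick}, the computation of $r_k$ by
duality, and the passage through disk bounds to fences all come from
\cite{LW}. Our proof of the inner bound in Theorem~\ref{thm:pick} is close
to the one given there. That paper reports earlier independent proofs of
the Fence conjecture by each of its authors, which we have not seen.
Counting sign changes against a symmetric model goes back at least to
Finn and Osserman \cite{FO}, who used Scherk's surface over a square.

Our Hopf potential is a known object. It is the support function of a
surface of constant Gauss curvature in Minkowski space \cite{Li,BSS}, and
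it appears in \cite{LW} up to a constant factor. The covering argument in
Lemma~\ref{lem:potential} is the usual proof that complete spacelike
surfaces are entire graphs. Nie and Seppi \cite{NS} place the two
Monge--Amp\`ere equations used here in a common framework. The descent
step \eqref{eq:descent} is the basic step of the algorithm for minimizing
a difference of convex functions \cite{PL}. Removing tangencies by
perturbing a stable topological count is familiar from the rigidity
proofs of He and Schramm \cite{HS}.

\paragraph{Organization}
Section~\ref{sec:prelim} introduces the potentials and proves the counting
lemma. Sections~\ref{sec:pick} and~\ref{sec:hopf} construct the two models
and deduce Theorems~\ref{thm:pick} and~\ref{thm:hopf}.
Section~\ref{sec:fences} treats fences.

\section{Preliminaries}\label{sec:prelim}
The function $U_0(x)=-\sqrt{1-|x|^2}$ on $B_1$ satisfies both of the
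equations
\begin{align}
 \det D^2U&=U^{-4},\qquad U<0,\tag{P}\label{P}\\
 \det D^2U&=U_0^{-4},\qquad |x|<1.\tag{H}\label{H}
\end{align}
A \emph{solution} will always be a smooth function with $D^2U>0$ on a
bounded convex open set $\Omega\subset\R^2$. We call a solution of
\eqref{P} \emph{complete} if it extends continuously by zero to
$\partial\Omega$. We call a solution of \eqref{H} \emph{complete} if
$D(U+U_0)$ is a diffeomorphism from $\Omega$ onto $\R^2$.

\subsection{Affine spheres and cubic differentials}\label{sec:affine}
By the Cheng--Yau theorem, every bounded convex open set $\Omega$ carries
exactly one complete solution $U$ of \eqref{P}, its \emph{potential}. The
affine sphere over $\Omega$ is parametrized by $F(x)=-(x,1)/U(x)$; see
\cite{CY} and \cite[\S4.3]{DW}. The Blaschke connection $\nabla$, the
metric $h$ and the Pick differential are determined by
\[
 F_{ij}=F_*(\nabla_{\partial_i}\partial_j)+h_{ij}F,\qquad
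 \Rea C=-\tfrac12\nabla h .
\]
The normalization means that $\det(F_*e_1,F_*e_2,F)=\pm1$ for every
$h$-orthonormal pair $e_1,e_2$. From $(UF)_{ij}=0$ we read off
$h_{ij}=-U_{ij}/U$ and
$\nabla_{\partial_i}\partial_j=-(U_i\partial_j+U_j\partial_i)/U$. Hence
\[
 (\nabla_lh)_{ij}=-U^{-2}\bigl(UU_{ijl}+U_iU_{jl}+U_jU_{il}+U_lU_{ij}\bigr),
\]
that is,
\begin{equation}\label{eq:pick}
 D^3(U^2)=4U^2\Rea C .
\end{equation}

\subsection{Harmonic diffeomorphisms and quadratic differentials}
Put $W=-U_0$. We use the Klein model $B_1$ of $\HH$ and identify metrics
with their matrices. The hyperbolic metric is
\[
 g=W^{-2}\Id+W^{-4}xx^T=W^{-1}D^2U_0,\qquad \det g=W^{-6}.
\]
Let $f:X\to\Omega$ be as in Theorem~\ref{thm:hopf}, and identify $X$ with
$\Omega$ by $f$. Let $\gamma$ be the metric in the conformal class of $X$
that has the same area form as $g$.

\begin{lemma}\label{lem:potential}
There is a complete solution $U$ of \eqref{H} on $\Omega$, unique up to
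adding an affine function, with $D^2U=W\gamma$. If $0\in\Omega$ and $Q_f$
vanishes there to order at least $m$, then $D^2(U-U_0)=O(|x|^m)$.
\end{lemma}

\begin{proof}
In the hyperboloid model $f$ is the map $\nu=(x_1,x_2,1)/W$. It is
harmonic, so $d{*d\nu}$ is a multiple of $\nu$, where $*$ is the Hodge
star of $X$. Therefore the forms
\[
 \nu_3\,{*d\nu_i}-\nu_i\,{*d\nu_3}=W^{-2}\,{*dx_i},\qquad i=1,2,
\]
are closed. Since $\det\gamma=W^{-6}$, they equal
\[
 W(\gamma_{21}\,dx_1+\gamma_{22}\,dx_2)\quad\text{and}\quad
 -W(\gamma_{11}\,dx_1+\gamma_{12}\,dx_2).
\]
A symmetric matrix on a convex set whose rows are closed forms is a
Hessian. Thus $W\gamma=D^2U$, and $\det D^2U=W^{-4}$.

Put $\mu=|Q_f|/I_f=|f_{\bar z}|/|f_z|<1$. In a suitable $I_f$-orthonormal
basis at each point,
\[
 g=\diag\bigl((1+\mu)^2,(1-\mu)^2\bigr),\qquad \gamma=(1-\mu^2)\Id .
\]
So $\gamma-g=O(\mu)$ locally, which proves the last assertion. These
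formulas also give the identity of tensors
$(g+\gamma)g^{-1}(g+\gamma)=4I_f$. In Klein coordinates
$g^{-1}\le W^2\Id$, and hence
\[
 4I_f\le W^2(g+\gamma)^2=\bigl(D^2(U+U_0)\bigr)^2 .
\]
The right side is the pullback of the Euclidean metric by $D(U+U_0)$. It
is complete because $I_f$ is. So $D(U+U_0):\Omega\to\R^2$ is a covering
map, and therefore a diffeomorphism.
\end{proof}

\subsection{Sign changes and cyclic symmetry}

\begin{lemma}\label{lem:local}
Let $U,V$ solve the same equation, \eqref{P} or \eqref{H}, on a convex open
set, and suppose that $w=U-V$ is not constant.
\begin{enumerate}[label=\textup{(\alph*)},leftmargin=2em]
\item $w$ has no positive local maximum and no negative local minimum.
\item If $w(0)=0$ and $D^2U(0)=D^2V(0)=\Id$, then there are $\ell\ge1$ and
$\alpha\in\C\setminus\{0\}$ with
$w=\Rea\bigl(\alpha(x_1+ix_2)^\ell\bigr)+O(|x|^{\ell+1})$.
\end{enumerate}
\end{lemma}

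\begin{proof}
Subtracting the equations gives $A^{ij}w_{ij}=cw$. Here $(A^{ij})>0$ is the
cofactor matrix of $\frac12D^2(U+V)$, and $c\ge0$ is smooth, because
$t^{-4}$ increases for $t<0$. Smooth solutions of analytic elliptic
equations are analytic \cite{Morrey}, so $w$ is not constant on any open
set. The strong maximum principle \cite[Theorem~3.5]{GT} now gives (a). In
(b) we have $A^{ij}(0)=\delta^{ij}$, so the lowest nonzero homogeneous term
in the Taylor series of $w$ is harmonic.
\end{proof}

We say that a continuous function $w$ \emph{alternates $2k$ times} if its
domain contains a closed disk $\overline B$ centered at $0$, and there are
points $a_1,\dots,a_{2k}$ in cyclic order on $\partial B$ and a number
$\delta>0$ such that, for every $j$,
\begin{equation}\label{eq:alt}
 (-1)^jw(a_j)>\delta,\qquad (-1)^jw>-\delta\ \text{ on the radius }[0,a_j].
\end{equation}
This property is stable under small uniform perturbations of $w$ on
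$\overline B$.

A \emph{regular model} $(P,V)$ consists of an open regular $k$-gon $P$
centered at $0$, with $k\ge3$, and a solution $V$ on $P$ that extends
continuously by zero to $\partial P$ and is invariant under rotation by
$2\pi/k$. For \eqref{P} we also require $V(0)=-1$. Rotating a regular model
gives another one.

By symmetry $D^2V(0)$ is scalar. Its determinant is $1$, so it equals
$\Id$. Compare $V$ with the solution $U_0+1+V(0)$. If they differ,
Lemma~\ref{lem:local}(b) applies, and symmetry forces $k$ to divide $\ell$.
Thus
\begin{equation}\label{eq:model}
 V=U_0+1+V(0)+O(|x|^k).
\end{equation}

\begin{lemma}\label{lem:alternative}
Let $(P,V)$ be a regular model with $k$ sides, and let $U$ be a complete
solution of the same equation on $\Omega\ni0$. If $U-V=O(|x|^k)$, then
either $\Omega=P$ or $U-V$ alternates $2k$ times.
\end{lemma}

\begin{proof}
If $w=U-V$ is not identically zero on $\Omega\cap P$, then
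Lemma~\ref{lem:local}(b) holds with $\ell\ge k$. Take $2k$ consecutive rays
among the $2\ell$ on which $\alpha(x_1+ix_2)^\ell$ is real, starting with
one on which it is negative. They give \eqref{eq:alt} for a small disk and
a small $\delta$.

Suppose that $U=V$ on $\Omega\cap P$. As $x$ approaches a point of
$P\cap\partial\Omega$, completeness gives $U\to0$ or $|D(U+U_0)|\to\infty$.
Neither holds for $V$ at a point of $P$, so $P\subset\Omega$. If
$P\ne\Omega$, then $\Omega$ contains a segment of $\partial P$. On it $U=0$,
contrary to $D^2U>0$.
\end{proof}

\subsection{Counting components}
The next lemma contains the whole comparison argument for both theorems.

\begin{lemma}\label{lem:count}
Let $(P,V)$ be a regular model with $k$ sides, and let $U$ be a complete
solution of the same equation on $\Omega$. If $U-V$ alternates $2k$ times,
then the closure $K$ of $\{x\in\Omega:U(x)<0\}$ meets every side of $P$ and
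contains no vertex of $P$.
\end{lemma}

\begin{proof}
Put $\cD=\Omega\cap P$ and $w=U-V$. With the notation of \eqref{eq:alt},
consider the open set
\[
 G=\{x\in\cD:w(x)<\delta\}\setminus\bigcup_{j\text{ even}}[0,a_j].
\]
It contains $\{w<-\delta\}$, and in particular the $k$ points $a_j$ with
$j$ odd.

\smallskip
\noindent\emph{Step 1: these $k$ points lie in different components of $G$.}
Suppose that a polygonal path in $G$ joins $a_i$ to $a_j$, with $i\ne j$
odd. Close it up by $[a_j,0]$ and $[0,a_i]$ to a loop $\Gamma$, on which
$w<\delta$. The broken line $[a_{i-1},0]\cup[0,a_{i+1}]$, with indices
modulo $2k$, meets $\Gamma$ only at $0$ and crosses it there once. So the
winding numbers of $\Gamma$ about $a_{i-1}$ and $a_{i+1}$ differ, and one
of these points lies in a bounded component of $\R^2\setminus\Gamma$. The
closure of that component lies in the convex hull of $\Gamma$, hence in
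$\cD$. Since $w(a_{i\pm1})>\delta$, the function $w$ has a positive local
maximum in the component. This contradicts Lemma~\ref{lem:local}(a).

\smallskip
\noindent\emph{Step 2: each of these components reaches $K\cap\partial P$.}
Fix an odd $j$, and let $N\subset G$ be the component of $\{w<-\delta\}$
containing $a_j$. Choose $x_n\in N$ with $w(x_n)\to\inf_Nw$ and
$x_n\to b\in\overline\cD$. No minimizing sequence in $N$ converges to a
point of $\cD$, since the limit would lie in $N$ and be a negative local
minimum of $w$.

We claim that $b\in\partial P$. Otherwise $b\in P\cap\partial\Omega$. For
\eqref{P} this gives $w(x_n)\to-V(b)>0$, which is absurd. For \eqref{H},
write $w=u-v$ with the convex functions $u=U+U_0$ and $v=V+U_0$. By
completeness there are points $y_n\in\Omega$ with $Du(y_n)=Dv(x_n)$, and
they converge to a point $y\in\Omega$. If $0\le t\le1$ and
$x=x_n+t(y_n-x_n)$ lies in $P$, then
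\begin{equation}\label{eq:descent}
\begin{aligned}
 u(x)-u(x_n)&\le t\bigl(u(y_n)-u(x_n)\bigr)\le t\,Du(y_n)\cdot(y_n-x_n)\\
 &=Dv(x_n)\cdot(x-x_n)\le v(x)-v(x_n),
\end{aligned}
\end{equation}
that is, $w(x)\le w(x_n)$. Fix $t\in(0,1]$ so small that $b'=b+t(y-b)$ lies
in $P$. Then $b'\in\cD$, because $y\in\Omega$. For large $n$, the segment
from $x_n$ to $x_n'=x_n+t(y_n-x_n)$ lies in $\cD$, and so by
\eqref{eq:descent} it lies in $N$. Thus $(x_n')$ is a minimizing sequence
in $N$ converging to $b'\in\cD$. This contradiction proves the claim.

Write $b_j=b$. Since $U(x_n)<V(x_n)<0$, the points $x_n$ lie in the open
convex set $M=P\cap\{U<0\}$. In particular $b_j\in K\cap\partial P$.

\smallskip
\noindent\emph{Step 3: the count.}
On $M$ we have $w<-V$, so $G$ contains all points of $M$ close enough to
$\partial P$. Suppose that a path in $K\cap\partial P$, possibly constant,
joins $b_i$ to $b_j$, with $i\ne j$ odd. A slight contraction toward a
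point of $M$ moves the path into $M$. Join its ends by short segments in
$M$ to late terms of the two sequences from Step~2. The resulting path
stays close to $\partial P$, so it lies in $G$. This contradicts Step~1.

Hence $K\cap\partial P$ has at least $k$ path components. It is also the
union of $k$ convex sets, namely the intersections of $K$ with the closed
sides of $P$. These sets are therefore nonempty and pairwise disjoint.
\end{proof}

\section{Pick differentials and the projective disk bounds}\label{sec:pick}

\subsection{Normalization}
Start in any chart in which $\Omega$ is bounded, and choose an
$h$-orthonormal pair $e_1,e_2$ at $p$. After ordering the pair suitably, an
element of $\mathrm{SL}(3,\R)$ takes $F_*e_1,F_*e_2,F(p)$ to the standard
basis. The new third coordinate is the linear form that equals $1$ on the
tangent plane at $F(p)$. Its value at the old point $(x,1)$ is $-L(x)$,
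where $L$ is the affine function tangent to $U$ at $p$. Strict convexity
gives $L<U=0$ on $\partial\Omega$, so $L<0$ on $\overline\Omega$. Hence
$\Omega$ is bounded in the new chart.

In this chart $F_1(0),F_2(0),F(0)$ is the standard basis and $h_0=|dx|^2$,
which says that the chart is normalized at $p$. If $C$ vanishes to order at
least $m=k-3$ at $p$, then \eqref{eq:pick} and Taylor's theorem give
$U^2=1-|x|^2+O(|x|^k)$. Therefore
\begin{equation}\label{eq:contact}
 U=U_0+O(|x|^k).
\end{equation}

\subsection{The regular model}
Let $V$ be the potential of a regular $k$-gon $P$ centered at $0$. By
uniqueness it has the symmetries of $P$. The potential of $\lambda P$ is
$\lambda^{2/3}V(x/\lambda)$, so there is exactly one size for which
$V(0)=-1$. With this size $(P,V)$ is a regular model for \eqref{P}. Let $r$
and $R$ be its inradius and circumradius.

The conormal map sends a point of an affine sphere to the linear form that
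equals $1$ on its tangent plane. It takes the normalized complete affine
sphere of a cone to that of the dual cone \cite{Gigena},
\cite[\S\S5,~7]{Loftin}. For our model it sends $(0,0,1)$ to $(0,0,1)$, and
the dual cone lies over a centered regular $k$-gon of circumradius $1/r$.
The potential of this polygon thus also equals $-1$ at $0$, so $1/r=R$.
Since $r=R\cos(\pi/k)$, we get $r=r_k$ and $R=1/r_k$.

\subsection{Proof of Theorem~\ref{thm:pick}}
Work in the normalized chart, and assume that $\Omega$ is not a rotation of
the model polygon. Let $(P,V)$ be any rotation of the model. By
\eqref{eq:model}, \eqref{eq:contact} and Lemma~\ref{lem:alternative}, the
function $U-V$ alternates $2k$ times. By Lemma~\ref{lem:count}, no vertex
of $P$ lies in $K=\overline\Omega$. As the rotation is arbitrary,
$\overline\Omega$ misses the circle of radius $1/r_k$. Hence
$\Omega\Subset B_{1/r_k}$.

Given a unit vector $\xi$, rotate $P$ so that a side lies on the line
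$x\cdot\xi=r_k$. The function $U_\varepsilon(x)=U(x+\varepsilon\xi)$ is a
complete solution on $\Omega-\varepsilon\xi$, and $U_\varepsilon-V$ still
alternates $2k$ times for small $\varepsilon>0$. By Lemma~\ref{lem:count},
$\overline\Omega-\varepsilon\xi$ meets that side. So
$\sup_\Omega x\cdot\xi>r_k$ for every $\xi$, which means that
$B_{r_k}\Subset\Omega$.\hfill\qed

\begin{remark}
No regular $k$-gon satisfies both strict inclusions, since the ratio of its
radii is $r_k^2$. By \eqref{eq:pick} and \eqref{eq:model}, the Pick
differential of the model vanishes to order at least $k-3$ at $0$. The
order is exactly $k-3$, by the theorem and $r_{k+1}>r_k$. So both radii are
sharp for every $m$.
\end{remark}

\section{Hopf differentials and the hyperbolic disk bound}\label{sec:hopf}

\subsection{The regular model}
We use four standard facts about convex Alexandrov solutions of
$\det D^2V=\phi$ on a bounded convex planar domain
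\cite[Chapters~2 and~3]{Figalli}. For bounded $\phi\ge0$ there is a unique
solution that is continuous up to the boundary and vanishes there. Among
solutions with these boundary values, a larger $\phi$ gives a smaller $V$.
The Monge--Amp\`ere measure is weakly continuous under locally uniform
convergence. Finally, in dimension two, solutions are smooth when $\phi$ is
smooth and positive.

Let $P$ be a regular $k$-gon inscribed in the unit circle, and let $Z$ be
the complete solution of \eqref{P} on $P$. Since $U_0$ also solves
\eqref{P} and $Z\ge U_0$ on $\partial P$, Lemma~\ref{lem:local}(a) gives
$Z\ge U_0$ in $P$. Hence $\det D^2Z=Z^{-4}\ge U_0^{-4}$. The solutions of
\[
 \det D^2V_j=\min(j,U_0^{-4})\ \text{ in }P,\qquad V_j=0\ \text{ on }\partial P
\]
therefore satisfy $Z\le V_{j+1}\le V_j\le0$, and they have the symmetries
of $P$. Their limit $V$ solves \eqref{H} and lies between $Z$ and $0$. So
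$(P,V)$ is a regular model for \eqref{H}.

\subsection{Proof of Theorem~\ref{thm:hopf}}
For $m=0$ the disk is a point. Let $m\ge1$, and put $k=m+2$ and
$c=\cos(\pi/k)$. Center the Klein disk at $f(z_0)$. Since
$\artanh c=\rho_m$, the closed disk in the theorem is $\overline B_c$, and
the model polygon has hyperbolic inradius $\rho_m$.

Suppose that $\overline B_c\not\subset\Omega$. By convexity,
$\Omega\subset\{x\cdot\xi\le c\}$ for some unit vector $\xi$. Rotate the
model $(P,V)$ so that a side lies on the line $x\cdot\xi=c$. We show that
$\Omega=P$.

Take the solution $U$ of Lemma~\ref{lem:potential} with $U(0)=V(0)$ and
$DU(0)=0$. That lemma and \eqref{eq:model} give $U-V=O(|x|^k)$. If
$\Omega\ne P$, then $U-V$ alternates $2k$ times on some disk $\overline B$,
by Lemma~\ref{lem:alternative}.

Let $\tau_\varepsilon$ be the hyperbolic translation along the diameter
through $\xi$ that takes $0$ to $-\varepsilon\xi$. The map
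$\tau_\varepsilon\circ f$ is harmonic and has the same $\partial$-energy
metric as $f$. So Lemma~\ref{lem:potential} gives a complete solution
$U_\varepsilon$ on $\tau_\varepsilon\Omega$ with
\[
 D^2U_\varepsilon=W\,(\tau_\varepsilon)_*\gamma,\qquad
 U_\varepsilon(0)=V(0),\qquad DU_\varepsilon(0)=0 .
\]
As $\varepsilon\to0$ we have $U_\varepsilon\to U$ uniformly on
$\overline B$. Thus $U_\varepsilon-V$ alternates $2k$ times for small
$\varepsilon>0$, and by Lemma~\ref{lem:count} the closure of
$\tau_\varepsilon\Omega$ meets the line $x\cdot\xi=c$. But on
$\tau_\varepsilon\Omega$ we have
\[
 x\cdot\xi\le\frac{c-\varepsilon}{1-c\varepsilon}<c .
\]
This contradiction shows that $\Omega=P$.\hfill\qed

\begin{remark}
The exceptional case occurs for every $m\ge1$. By \cite{WanAu,HTTW},
$z^m\,dz^2$ is the Hopf differential of a harmonic diffeomorphism $f$ from
$\C$ onto an ideal $k$-gon, with $I_f$ complete. Some side subtends an angle
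of at least $2\pi/k$ at $f(0)$, so the first alternative of the theorem
fails.
\end{remark}

\section{Fences and higher fences}\label{sec:fences}

\begin{lemma}\label{lem:arc}
Let $P$ be an open convex $n$-gon with $B_r\subset P\subset B_R$, and put
$\vartheta=\arccos(r/R)$. If $2\le s\le n-1$ and $s\vartheta\le\pi/2$, then
\[
 \{x:|x|\le R\cos s\vartheta\}\subset F_s(P).
\]
\end{lemma}

\begin{proof}
Write $H_i=\{x\cdot\xi\le R\cos\beta\}$ with $|\xi|=1$ and $0<\beta<\pi$.
The part of the circle $\partial B_R$ outside $H_i$ is an arc of angle
$2\beta$. No point of this arc lies in the open polygon with vertices
$v_i,\dots,v_{i+s}$. So each point of the arc lies on or beyond the line of
one of the $s$ sides $[v_i,v_{i+1}],\dots,[v_{i+s-1},v_{i+s}]$. The
half-plane beyond such a line misses $B_r$, and so it cuts off an arc of
angle at most $2\vartheta$. Therefore $\beta\le s\vartheta$, and the stated
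disk lies in $H_i$. It also lies in $P$, because $R\cos s\vartheta<r$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fence}]
In case (i), use the chart of Theorem~\ref{thm:pick} and put $R=1/r_k$. In
case (ii), use the Klein disk centered at $p$ and put $R=1$. By
Theorems~\ref{thm:pick} and~\ref{thm:hopf}, Lemma~\ref{lem:arc} applies with
$\vartheta=\pi/k$, and with some $\vartheta<\pi/k$ unless $P$ is the regular
$k$-gon. Thus $p\in F_s(P)$, and every $x\in\partial F_s(P)$ has
$|x|\ge R\cos s\vartheta$. The metric $d$ equals the Hilbert metric of $B_R$
in case (ii), and dominates it in case (i) because $P\subset B_R$. Hence
\[
 d(p,x)\ge\artanh\frac{|x|}{R}\ge\artanh\cos s\vartheta
 =\log\cot\frac{s\vartheta}{2}\ge\log\cot\frac{s\pi}{2k}.
\]
The last inequality is strict when $\vartheta<\pi/k$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:fence}]
Lowering $m$ if necessary, apply Theorem~\ref{thm:fence} with $k=4$ and
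$s=2$. Then $p\in F_2(P)$, and its distance to $\partial F_2(P)$ is positive
when $n>4$. When $n=4$, the fence is the point where the two diagonals
cross.
\end{proof}

\end{document}
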